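# A short proof of the Geisinger–Weidl heat trace bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geisinger and Weidl stated an upper bound for the Dirichlet heat trace of an arbitrary open set of finite volume. It has the sharp leading term, a negative correction of boundary order, and exponential decay. We give a short proof of a slightly stronger bound, using neither Lieb–Thirring inequalities nor Riesz means. The main step is a differential inequality for the heat trace, which follows from Parseval's identity and the Poincaré inequality. The same inequality proves a conjecture of Harrell and Hermi in every dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a nonempty open set of finite volume, with Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Put
$$
n=\frac d2,\qquad Z(t)=\sum_k e^{-t\lambda_k},\qquad F(t)=\frac{(4\pi t)^n}{|\Omega|}\,Z(t).
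$$
Let $R$ be the radius of the ball of volume $|\Omega|$. The first eigenvalue of this ball is $\tilde\lambda=j_{n-1,1}^2/R^2$, where $j_{\nu,k}$ is the $k$th positive zero of the Bessel function $J_\nu$. Write
$$
\hat\Gamma(b,s)=\frac1{\Gamma(b)}\int_s^\infty r^{b-1}e^{-r}\,dr,\qquad a=\max\Big(\frac92,\ n+\frac52\Big).
$$
In the notation of [GW], $a=\sigma_d+\frac d2+1$.

### Known results

Kac [K] proved that $F\le1$, and Harrell and Stubbe [HS] proved that $F$ is nonincreasing. Van den Berg [vdB] obtained a correction of boundary order for smooth convex domains. Harrell and Hermi [HH] conjectured that $F(t)\le\exp(-t/|\Omega|^{2/d})$. Geisinger and Weidl deduced this conjecture for $d\le633$, by a numerical comparison, from their main theorem.

**Theorem A** ([GW, Theorem 1]). *For $\lambda\in[\tilde\lambda,\lambda_1]$ and $t>0$,*
$$
Z(t)\le\frac{|\Omega|}{(4\pi t)^{d/2}}\,\hat\Gamma(a,\lambda t)-(r_1-r_2)_+,
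$$
*where*
$$
r_1=c_{1,d}\frac{|\Omega|^{\frac{d-1}d}}{(4\pi t)^{\frac{d-1}2}}\hat\Gamma\big(a-\tfrac12,\lambda t\big),\qquad
r_2=c_{2,d}\frac{|\Omega|^{\frac{d-3}d}}{(4\pi t)^{\frac{d-3}2}}\hat\Gamma\big(a-\tfrac32,\lambda t\big),
$$
$$
c_{1,d}=\frac{B(\frac12,a-\frac12)}2\,\frac{\Gamma(n+1)^{\frac{d-1}d}}{\Gamma(n+\frac12)},\qquad
c_{2,d}=\frac{\pi^2(d-1)B(\frac12,a-\frac12)}{96(2a-3)}\,\frac{\Gamma(n+1)^{\frac{d-3}d}}{\Gamma(n+\frac12)}.
$$

The only earlier proof I know is the one in [GW]. It combines the sharp Lieb–Thirring inequality for operator-valued potentials of Laptev and Weidl [LW] with a sharp estimate for one-dimensional lattice sums. This gives a refined Berezin–Li–Yau inequality, which is Laplace transformed, evaluated on the ball, and transferred to $\Omega$ by Luttinger's inequality.

### What is new

We prove the following bound directly.

**Theorem 1.** *For $\lambda\in[\tilde\lambda,\lambda_1]$ and $t>0$,*
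$$
F(t)\le\hat\Gamma(a,\lambda t)-\frac{\sqrt{2dt}}R\,\frac{\Gamma(a-\frac12)}{\Gamma(a)}\,\hat\Gamma\big(a-\tfrac12,\lambda t\big).\tag{1}
$$

*Theorem 1 implies Theorem A.* We have $(r_1-r_2)_+\le r_1$ and $|\Omega|^{1/d}=\sqrt\pi R\,\Gamma(n+1)^{-1/d}$. So $(4\pi t)^nr_1/|\Omega|$ is the term subtracted in (1), with $\sqrt{2d}$ replaced by
$$
\alpha_d=\sqrt\pi\,\Gamma(n+1)/\Gamma(n+\tfrac12).
$$
Now $\alpha_2=2$, $\alpha_3=3\pi/4<\sqrt6$, and $\alpha_{d+2}/\alpha_d=\frac{d+2}{d+1}<\sqrt{\frac{d+2}d}$. Hence $\alpha_d\le\sqrt{2d}$ for all $d\geq 2$. ∎

Thus the term $r_2$ can be dropped, and $c_{1,d}$ can be increased when $d\ge3$.

The proof of Theorem 1 has two parts. In Section 2 we show that $F(t)/G(\lambda t)$ is nonincreasing for an explicit function $G$. This reduces the theorem to short times, which we treat in Section 3 by comparing a ball with a half-space.

The Laptev–Weidl theorem, the lattice sum estimate and the Berezin–Li–Yau inequalities are not needed, and no result of [GW] is used. Besides basic properties of the Dirichlet heat kernel, we quote two classical facts.

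* **Luttinger's inequality** ([L]; see also [B, §8.6]). $Z(t)$ is at most the heat trace of the ball of the same volume. The idea of using this inequality comes from [GW]. We need it only for short times.
* **Rayleigh's sum** [W, §15.51]. For $\nu\ge0$, $\ \sum_k j_{\nu,k}^{-4}=1/\big(16(\nu+1)^2(\nu+2)\big)$.

Our proof also covers two points that the argument in the arXiv version of [GW] does not. First, the proof of Proposition 8 there applies to the ball an estimate that requires $\lambda$ to be at most the first eigenvalue. As written, it therefore treats only $\lambda=\tilde\lambda$. Second, the next step uses $(1-u)^{(d-1)/2}\ge1-\frac{d-1}2u$, which requires $d\ge3$. The proof below holds for all $\lambda\in[\tilde\lambda,\lambda_1]$ and all $d\ge2$.

## 2. A monotone quantity

Put $\eta(t)=-tF'(t)/F(t)=-tZ'(t)/Z(t)-n$.

**Lemma 2.** *Let $\Omega$ be bounded and $0<\lambda\le\lambda_1$. For all $t>0$ and $c\ge0$,*
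$$
(1+c+c^2)\,\eta(t)\ \ge\ \lambda t-n(1-c)^2.\tag{2}
$$

The proof starts from the Thomas–Reiche–Kuhn sum rule, as in [HS]. The additional ingredient is the Poincaré inequality for the heat kernel along the subspaces $y=cx+\text{const}$.

*Proof.* Let $(u_j)$ be a real orthonormal basis of eigenfunctions, and put $v_j=e^{-t\lambda_j/2}$. Define vectors in $\mathbb R^d$ by
$$
P_{jk}=\int u_j\nabla u_k=-P_{kj},\qquad Q_{jk}=\int x\,u_ju_k=Q_{kj}.
$$
Parseval's identity gives
$$
\sum_j|P_{jk}|^2=\lambda_k,\qquad \sum_jQ_{jk}\cdot P_{jk}=\int u_k\,x\cdot\nabla u_k=-n.\tag{3}
$$
Set
$$
A=\sum_{j,k}v_k^2|P_{jk}|^2=-Z'(t),\qquad C=\sum_{j,k}v_jv_k|P_{jk}|^2 .
$$
All sums here and below converge absolutely, by Cauchy–Schwarz and $\sum_k\lambda_kv_k^2<\infty$.

*The sum rule.* Test the equation for $u_k$ against the functions $x_iu_j\in H^1_0(\Omega)$. This gives
$$
\lambda_kQ_{jk}=P_{jk}+\int x\,(\nabla u_j\cdot\nabla u_k).
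$$
Exchanging $j$ and $k$ and subtracting, we get $z_{jk}Q_{jk}=tP_{jk}$, where $z_{jk}=t(\lambda_k-\lambda_j)/2$. By (3) and antisymmetry,
$$
nZ=\frac12\sum_{j,k}(v_j^2-v_k^2)\,Q_{jk}\cdot P_{jk}
=t\sum_{j,k}v_jv_k\frac{\sinh z_{jk}}{z_{jk}}\,|P_{jk}|^2 ,
$$
with $\sinh z/z=1$ at $z=0$. Comparing Taylor coefficients gives the classical inequality $3\sinh z/z\le\cosh z+2$. Since $v_jv_k\cosh z_{jk}=\frac12(v_j^2+v_k^2)$, it follows that
$$
A+2C\ge3nZ/t.\tag{4}
$$

*The Poincaré inequality.* Every $\phi\in H^1_0(\Omega\times\Omega)$ satisfies
$$
\|(\nabla_x+c\nabla_y)\phi\|_2^2\ge\lambda\|\phi\|_2^2 .
$$
For $\phi\in C_c^\infty(\Omega\times\Omega)$, apply $\int|\nabla f|^2\ge\lambda\int f^2$ to $f(x)=\phi(x,cx+\xi)$ and integrate over $\xi\in\mathbb R^d$. The general case follows by density.

Take $\phi(x,y)=\sum_kv_ku_k(x)u_k(y)$. This series converges in $H^1_0(\Omega\times\Omega)$, and $\|\phi\|_2^2=Z$. The coefficient of $u_j(x)u_k(y)$ in $(\nabla_x+c\nabla_y)\phi$ is $(v_k-cv_j)P_{jk}$. Hence
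$$
(1+c^2)A-2cC\ge\lambda Z.\tag{5}
$$

Add $c$ times (4) to (5), and use $tA/Z=\eta+n$. The result is $(1+c+c^2)(\eta+n)\ge\lambda t+3cn$, which is (2). ∎

Let $X$ be a random variable with the Gamma density $r^{a-1}e^{-r}/\Gamma(a)$ on $(0,\infty)$, and define
$$
G(s)=\mathbb E\sqrt{(1-s/X)_+}\,.
$$

**Lemma 3.** *If $0<\lambda\le\lambda_1$, then $F(t)/G(\lambda t)$ is nonincreasing in $t$.*

*Proof.* We may assume that $\Omega$ is bounded. Indeed, by the min–max principle, the eigenvalues of $\Omega\cap\{|x|<N\}$ decrease to those of $\Omega$ as $N\to\infty$. So the heat traces converge, and monotonicity passes to the limit.

Put $s=\lambda t$, $m=a-\frac32\ge n+1$, and
$$
I_k=\int_0^\infty(s+r)^k\,r^{1/2}e^{-r}\,dr,\qquad\theta=\frac{sI_{m-1}}{I_m}\in(0,1).
$$
Then $G(s)=e^{-s}I_m/\Gamma(a)$, so $h:=-sG'(s)/G(s)=s-m\theta$. We must show that $h\le\eta$.

Integration by parts gives
$$
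I_m-sI_{m-1}=\int_0^\infty(s+r)^{m-1}r^{3/2}e^{-r}\,dr=(m+\tfrac12)I_{m-1}-(m-1)sI_{m-2}.
$$
Multiply by $s/I_m$ and use the Cauchy–Schwarz inequality $I_mI_{m-2}\ge I_{m-1}^2$. This yields $s(1-\theta)\le(m+\frac12)\theta-(m-1)\theta^2$, that is,
$$
(1-\theta)h\le\theta\big(\tfrac12+\theta\big).
$$
Choose $c=\frac{1-\theta}{1+\theta}$. Then
$$
(c+c^2)h=\frac{2(1-\theta)h}{(1+\theta)^2}\le\frac{\theta(1+2\theta)}{(1+\theta)^2}\le\theta,
\qquad(1-c)^2=\frac{4\theta^2}{(1+\theta)^2}\le\theta .
$$
Therefore, by Lemma 2,
$$
(1+c+c^2)h\le s-(m-1)\theta\le s-n(1-c)^2\le(1+c+c^2)\eta.\qquad∎
$$

## 3. Proof of Theorem 1

By scaling we may assume that $R=1$. Put
$$
s=\lambda t,\qquad p=\frac{2d}\lambda,\qquad w=\sqrt{2dt}=\sqrt{ps}.
$$
The right side of (1) is then
$$
T=\mathbb E\Big[\big(1-w/\sqrt X\big)\mathbf 1_{\{X>s\}}\Big].
$$
Rayleigh's sum gives $\lambda\ge j_{n-1,1}^2\ge4n\sqrt{n+1}$, so
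$$
p\le\sqrt{2/(d+2)}\le1/\sqrt2.\tag{6}
$$
Shape parameters add when independent Gamma variables are summed, and $a\ge\frac92$. So we may assume that $X\ge X_0$, where $X_0$ is a Gamma variable of shape $\frac92$.

**Case 1: $s\le2p$.** A point of the unit ball at distance $\delta$ from the sphere lies at depth $\delta$ in a half-space containing the ball. By domain monotonicity and the method of images, the diagonal heat kernel of the ball at that point is at most $(4\pi t)^{-n}(1-e^{-\delta^2/t})$. Integrate this standard bound over the ball. Luttinger's inequality and $(1-\delta)_+^{d-1}\ge1-(d-1)\delta$ give
$$
1-F(t)\ge d\int_0^\infty\big(1-(d-1)\delta\big)e^{-\delta^2/t}\,d\delta
=\frac w2\Big(\sqrt{\frac{\pi d}2}-\frac{d-1}2\,w\Big).
$$
By (6), $w\le\sqrt2\,p\le2/\sqrt{d+2}$. By Cauchy–Schwarz, $(\sqrt d+1)^2\le\frac32(d+2)\le\frac\pi2(d+2)$. Thus
$$
\frac{d-1}2\,w\le\frac{d-1}{\sqrt{d+2}}\le\sqrt{\frac\pi2}\,\big(\sqrt d-1\big),
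$$
and hence
$$
F(t)\le1-\sqrt{\pi/8}\;w\le1-\tfrac58w.\tag{7}
$$

On the other hand, $s\le\sqrt2$ and $s\le\sqrt{2ps}=\sqrt2\,w$, so $s^{9/2}\le2^{9/4}w$. Since $\Gamma(\frac92)=11.63\ldots$ and $\Gamma(\frac{11}2)=52.34\ldots$,
$$
1-T\le w\,\mathbb E X_0^{-1/2}+\mathbb P(X_0\le s)
\le\frac{6w}{\Gamma(\frac92)}+\frac{s^{9/2}}{\Gamma(\frac{11}2)}
\le(0.52+0.1)\,w\le\tfrac58w .
$$
Together with (7), this gives $F(t)\le T$.

**Case 2: $s\ge2p$.** We first compare $F$ and $G$ at the time $t_0=2p/\lambda$. We have
$$
G(r)\ge G_0(r):=\mathbb E\sqrt{(1-r/X_0)_+}=e^{-r}\Big(1+\frac67r+\frac{12}{35}r^2+\frac8{105}r^3\Big),
$$
where the last formula comes from expanding the cube in $I_3$. The function $G_0$ is concave on $[0,\frac32]$, because
$$
G_0''(r)=\frac{e^{-r}}{105}\,(8r^3-12r^2-6r-3).
$$
Also $G_0(0)=1$ and $G_0(\frac32)=\frac{116}{35}e^{-3/2}=0.739\ldots>\frac{23}{32}$. So $G(r)\ge1-\frac3{16}r$ on $[0,\frac32]$, and in particular $G(2p)\ge1-\frac38p$.

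At $t=t_0$ we have $w=\sqrt2\,p$, so (7) gives
$$
F(t_0)\le1-\tfrac78p\le\sqrt{1-p}\,\big(1-\tfrac38p\big)\le\sqrt{1-p}\;G(\lambda t_0).
$$
The middle inequality holds because the squares of its two sides differ by $p^2(8-9p)/64$, which is nonnegative by (6).

Lemma 3 extends this bound to all $t\ge t_0$:
$$
F(t)\le\sqrt{1-p}\;G(s)=\mathbb E\Big[\sqrt{1-p}\,\sqrt{1-s/X}\;\mathbf 1_{\{X>s\}}\Big]\le T .
$$
The last step is the Cauchy–Schwarz inequality $\sqrt{1-p}\sqrt{1-z}+\sqrt{pz}\le1$ with $z=s/X$. This proves Theorem 1, and with it Theorem A. ∎

## 4. The Harrell–Hermi conjecture

**Corollary 4.** *For every $d\ge2$, every nonempty open $\Omega\subset\mathbb R^d$ of finite volume, and every $t>0$,*
$$
Z(t)\le\frac{|\Omega|}{(4\pi t)^{d/2}}\,e^{-\lambda_1t/3}\le\frac{|\Omega|}{(4\pi t)^{d/2}}\exp\Big(-\frac{8t}{3|\Omega|^{2/d}}\Big).
$$
*In particular, the Harrell–Hermi conjecture holds in every dimension $d\ge2$.*

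*Proof.* For bounded $\Omega$, take $c=1$ and $\lambda=\lambda_1$ in (2). This shows that $e^{\lambda_1t/3}F(t)$ is nonincreasing. Its limit as $t\to0$ is at most $1$, by Kac's bound. This proves the first inequality, which extends to unbounded $\Omega$ by exhaustion as in Lemma 3.

The Faber–Krahn inequality and Rayleigh's sum give $\lambda_1\ge\tilde\lambda\ge2d/R^2$. The ball of radius $R$ contains a cube of side $2R/\sqrt d$, so $|\Omega|^{2/d}\ge4R^2/d$. Hence $\lambda_1|\Omega|^{2/d}\ge8$. ∎

I have not found Lemma 2, Lemma 3 or Corollary 4 in the literature. The further results of [GW], on Riesz means and on domains of infinite volume, are separate from Theorem A and are not treated here.

## References

[B] A. Baernstein II, *Symmetrization in Analysis*, Cambridge University Press, 2019.

[vdB] M. van den Berg, A uniform bound on trace$(e^{t\Delta})$ for convex regions in $\mathbb R^n$ with smooth boundaries, *Comm. Math. Phys.* 92 (1984), 525–530.

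[GW] L. Geisinger and T. Weidl, Universal bounds for traces of the Dirichlet Laplace operator, arXiv:0909.1266 (2009). Numbering refers to this version.

[HH] E. M. Harrell II and L. Hermi, On Riesz means of eigenvalues, arXiv:0712.4088 (2007).

[HS] E. M. Harrell II and J. Stubbe, On trace identities and universal eigenvalue estimates for some partial differential operators, *Trans. Amer. Math. Soc.* 349 (1997), 1797–1809.

[K] M. Kac, On some connections between probability theory and differential and integral equations, *Proc. Second Berkeley Symposium on Mathematical Statistics and Probability*, University of California Press, 1951, 189–215.

[L] J. M. Luttinger, Generalized isoperimetric inequalities, *J. Math. Phys.* 14 (1973), 586–593.

[LW] A. Laptev and T. Weidl, Sharp Lieb–Thirring inequalities in high dimensions, *Acta Math.* 184 (2000), 87–111.

[W] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
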